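# Non-scattering corners and cusps without gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chesnel, Haddar, Li and Xiao showed that a homogeneous penetrable inclusion can fail to scatter an incident wave even when it has a corner of arbitrary aperture or a cusp. They find the domains by analysing gradient flows. We give a direct proof. Every circular sector fails to scatter the radial wave $J_0(kr)$ at infinitely many frequencies, and one differentiation gives cusps of every order. The first fact also corrects their statement that sectors of irrational aperture always scatter. We then give short proofs of the other results announced in their abstract.

## 1. The theorem and earlier work

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain. It carries a bounded, uniformly positive matrix $A$ and a bounded, uniformly positive function $q$. Waves satisfy $\operatorname{div}(A\nabla u)+k^2qu=0$, with $A=I$ and $q=1$ outside $\Omega$.

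An *incident field* at frequency $k>0$ is a solution $v\not\equiv0$ of $\Delta v+k^2v=0$ in a connected neighbourhood of $\overline\Omega$. It is *entire* if it extends to a solution in $\mathbb R^d$. Put
$$
B_{A,q}(u,\varphi)=\int_\Omega \bigl(A\nabla u\cdot\nabla\varphi-k^2qu\varphi\bigr),\qquad B=B_{I,1}.
$$
The inclusion *does not scatter* $v$ if there is $u\in v+H^1_0(\Omega)$ such that
$$
B_{A,q}(u,\varphi)=B(v,\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d). \tag{1}
$$
We then call $k$ a *non-scattering frequency*.

This is the notion used in [1]. Indeed, (1) says that $u_s=u-v$, extended by zero, is a weak solution in $\mathbb R^d$ of
$$
\operatorname{div}(A\nabla u_s)+k^2qu_s=-\operatorname{div}\bigl((A-I)\nabla v\bigr)-k^2(q-1)v .
$$
The radiation condition holds because $u_s$ has compact support. The form (1) involves no traces, so it also applies to domains with cusps.

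### The main theorem

The paper [1] labels no statement as a theorem. Its stated main goal is to exhibit non-scattering inclusions with $A\ne I$, even in the presence of corners or cusps. It does so for corners of arbitrary aperture and for cusps, in the plane, with entire incident fields and the material
$$
A=aI,\qquad q=a,\qquad a>0\text{ constant},\quad a\ne1. \tag{2}
$$
We prove this result in the following stronger form. In the plane, $(x,y)$ and $(r,\theta)$ denote Cartesian and polar coordinates. The functions $J_n$ and $Y_n$ are the usual Bessel functions.

**Theorem 1.** *Assume (2).*

**(a) Corners.** *For every $\alpha\in(0,2\pi)$, the sector*
$$
S_\alpha=\{0<r<1,\ 0<\theta<\alpha\}
$$
*does not scatter the entire field $J_0(kr)$ when $k$ is any of the infinitely many positive zeros of $J_1$.*

**(b) Cusps.** *For every real $p>1$, the domain*
$$
C_p=\{0<x<\pi,\ 0<y<g(x)\},\qquad g(x)=2\arctan\bigl(\tan^p(x/2)\bigr),
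$$
*has an outward cusp of order $p$ at the origin. The domain $(-\pi,\pi)^2\setminus\overline{C_p}$ has an inward cusp there. Neither domain scatters the entire field $\cos x+p\cos y$ at $k=1$.*

### Earlier proofs

Cakoni, Vogelius and Xiao [2, §3.1] recorded the link between (2) and Dirichlet or Neumann eigenfunctions, and treated the square. Kow, Salo and Shahgholian [3] used Dirichlet modes of sectors to obtain apertures in $\pi\mathbb Q$. They remarked that Neumann modes could also be used.

The only earlier proof I know for arbitrary apertures and for cusps is [1, Examples 2.13 and 2.14]. It studies the flow $X'=\nabla v(X)$ for $v=-(\cos x+\cos y)$ and for $v=\cos x\cos2y$. It finds the stationary points, integrates the orbits, linearises to see how the orbits meet, and assembles domains from them. Domains bounded by gradient lines also occur in spectral geometry, as Neumann domains [4].

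### What is new

- **Corners require no construction.** One wave works for all sectors, convex or not, and gives infinitely many frequencies where [1] gives one. The radial Neumann mode of a sector is classical. The observation is that it settles this question.
- **Cusps require one differentiation.** The formula in (b) comes from inserting a weight $p$ into [1, Example 2.13], which is the cusp-free case $p=1$. It replaces the phase portrait of Example 2.14 and gives every order $p>1$.
- **A correction.** The second assertion of [1, Proposition 2.5] is false. Section 3 gives the correct statement for sectors.

Sections 3–5 also prove the remaining claims in the abstract of [1]. These concern cavity eigenvalues, non-entire incident fields, and the boundary structure of invisible anisotropic media. The proofs use no figures, numerics or free boundary theory, and none is needed for Theorem 1. No result of [1] is used anywhere. I do not revisit its further catalogue of examples, such as ellipses and reflection tilings.

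## 2. Proof of Theorem 1

Under (2) we have $B_{A,q}=aB$, so (1) reads $B(au-v,\varphi)=0$. This gives two standard criteria.

**(D)** If $v\in H^1_0(\Omega)$, then $v$ is not scattered. Take $u=v/a$.

**(N)** If $B(v,\varphi)=0$ for all $\varphi\in C_c^\infty(\mathbb R^d)$, then $v$ is not scattered. Take $u=v$.

Every plane domain we construct is bounded by a piecewise $C^1$ Jordan curve, so its exterior is connected. Green's formula holds on such a domain whatever its angles, and gives
$$
B(v,\varphi)=\int_{\partial\Omega}\varphi\,\partial_\nu v\,ds .
$$
It therefore suffices to check that $\partial_\nu v=0$ on each boundary arc.

**(a)** The field $v=J_0(kr)$ is radial, so its normal derivative vanishes on both straight sides. On the circular side it equals $kJ_0'(k)=-kJ_1(k)=0$.

**(b)** The field $v=\cos x+p\cos y$ satisfies $\Delta v+v=0$ and $\nabla v=-(\sin x,\ p\sin y)$. Its normal derivative vanishes on the lines $x\in\pi\mathbb Z$ and $y\in\pi\mathbb Z$, which contain all the straight sides of both domains.

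Differentiating $\log\tan(g/2)=p\log\tan(x/2)$ gives
$$
g'\sin x=p\sin g. \tag{3}
$$
This says that $(-g',1)\cdot\nabla v=0$ on the graph of $g$, which is the remaining side.

Finally, $g(x)\sim2^{1-p}x^p$ as $x\downarrow0$, so $g'(x)\to0$ by (3). Since $g(\pi-x)=\pi-g(x)$, the graph is a $C^1$ arc up to both endpoints. It meets the $x$-axis at the origin in a cusp of order $p$. ∎

**Higher dimensions.** By Fubini's theorem, (N) persists when a domain is multiplied by a box and $v$ is independent of the new variables.

Part (a) also extends to every truncated cone $\{r\omega:0<r<1,\ \omega\in\Sigma\}$, where $\Sigma\subset\mathbb S^{d-1}$ is any connected open set. Take the entire radial field $v=f(r)=r^{1-d/2}J_{d/2-1}(kr)$ with $J_{d/2}(k)=0$. Then $f'(1)=0$ and $(r^{d-1}f')'=-k^2r^{d-1}f$, so
$$
B(v,\varphi)=\int_\Sigma\int_0^1\partial_r\bigl(r^{d-1}f'(r)\,\varphi(r\omega)\bigr)\,dr\,d\omega=0 .
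$$
No regularity of $\partial\Sigma$ is needed.

## 3. Cavity eigenvalues and irrational sectors

We recall the argument of [2, §3.1] and [1, Lemma 2.1]. Assume (2), with $\Omega$ Lipschitz. A *transmission eigenpair* is a non-zero pair $(u,v)$ of $H^1(\Omega)$ solutions of the Helmholtz equation such that $u=v$ and $a\,\partial_\nu u=\partial_\nu v$ on $\partial\Omega$. Any solution of (1) gives such a pair.

The linear substitution
$$
w_D=u-v,\qquad w_N=au-v
$$
is invertible because $a\neq1$. It turns the boundary conditions into $w_D=0$ and $\partial_\nu w_N=0$. So an eigenpair exists exactly when $k^2$ is a Dirichlet or Neumann eigenvalue of $\Omega$. Moreover,
$$
(a-1)v=w_N-a\,w_D. \tag{4}
$$

Proposition 2.5 of [1] asserts that a sector, cylindrical wedge or spherical wedge of aperture $\alpha\notin\pi\mathbb Q$ has no non-scattering frequency under (2). Section 2 gives counterexamples in all three cases. The proof in [1] treats the Dirichlet modes and calls the Neumann case similar. This misses the Neumann modes of angular index zero.

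**Proposition 2.** *Assume (2), and let $\alpha\notin\pi\mathbb Q$. The non-scattering frequencies of $S_\alpha$ are exactly the positive zeros of $J_1$. The non-scattered fields are the non-zero multiples of $J_0(kr)$.*

*Proof.* One direction is Theorem 1(a). Conversely, suppose $v$ is not scattered. By (4) and separation of variables, in $S_\alpha$ we have a finite sum
$$
v=c_0J_0(kr)+\sum_{m\ge1}J_{m\pi/\alpha}(kr)\Bigl(c_m\cos\frac{m\pi\theta}{\alpha}+d_m\sin\frac{m\pi\theta}{\alpha}\Bigr),
$$
where $c_0=0$ unless $J_0'(k)=0$.

Suppose $(c_m,d_m)\ne(0,0)$ for some $m\ge1$, and take the least such $m$. Along a suitable ray, $v-c_0J_0(kr)\sim Cr^{m\pi/\alpha}$ as $r\downarrow0$, with $C\neq0$. This is impossible, since the left side is analytic at the origin and $m\pi/\alpha$ is not an integer. Hence $v=c_0J_0(kr)$ with $c_0\ne0$, and $J_1(k)=0$. ∎

Kow, Salo and Shahgholian [5] prove that certain corners of irrational aperture with a jump in $A$ always scatter. There is no conflict, because that theorem assumes $q\to1$ at the vertex.

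## 4. Incident fields that are not entire

The Dirichlet examples in [1] follow Eckmann and Pillet [6] and rest on sign diagrams for sums of translated Bessel waves of fractional order. The Neumann domains in [1, Example 2.15] are obtained by integrating a flow numerically. The next theorem gives every type of example found there.

**Theorem 3.** *Assume (2), and let $k=1$. There are simply connected plane domains that do not scatter a non-entire incident field $v$, of each of the following types.*

*(a) $v=0$ on $\partial\Omega$, and $\partial\Omega$ is analytic and strictly convex.*

*(b) $v=0$ on $\partial\Omega$, and $\Omega$ is Lipschitz with corners.*

*(c) $\partial_\nu v=0$ on $\partial\Omega$, and $\partial\Omega$ is $C^1$, or has two right angles, or has two cusps. All three cases occur.*

*Proof.* Each field below solves the Helmholtz equation in the plane minus one point, and is unbounded near that point. By uniqueness of analytic continuation, it is not entire. By (D) and (N), it remains to find domains whose closures avoid that point and on which the stated boundary condition holds.

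**(a)** We apply the perturbation idea of [6, Example 3] directly to a disc. Let $j$ be the first positive zero of $J_0$, fix a point $Z$ with $|Z|>j$, and put
$$
v_\varepsilon(X)=J_0(|X|)+\varepsilon\,Y_0(|X-Z|).
$$
We have $J_0'(j)\ne0$, and the circle $r=j$ is compact. By the analytic implicit function theorem, for small $\varepsilon$ the zero set of $v_\varepsilon$ near this circle is a closed curve $r=\rho(\theta,\varepsilon)$. Here $\rho$ is analytic and $\rho(\theta,0)=j$. For small $\varepsilon\neq0$, this curve has positive curvature and $Z$ lies outside it.

**(b)** Take $v=Y_1(r)\cos\theta$ and $\Omega=\{s_1<r<s_2,\ |\theta|<\pi/2\}$, where $s_1<s_2$ are positive zeros of $Y_1$.

**(c)** Take the same field, and write $R=Y_1$. Let $\sqrt2<r_1<r_2$ be consecutive zeros of $R'$. They exist because $R$ has arbitrarily large zeros. On $(r_1,r_2)$ choose $G>0$ with
$$
\frac{G'}{G}=-\frac{R}{r^2R'} . \tag{5}
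$$
Bessel's equation $r^2R''+rR'+(r^2-1)R=0$ gives
$$
r_i^2R''(r_i)=-(r_i^2-1)R(r_i).
$$
This number is non-zero, since $R$ and $R'$ have no common zero. So the right side of (5) has a simple pole at $r_i$, with residue $\beta_i=1/(r_i^2-1)\in(0,1)$.

Near $r_i$, therefore, $G$ is $|r-r_i|^{\beta_i}$ times a positive analytic function. Thus $G\to0$ and $|G'|\to\infty$ at both endpoints. Normalise $G$ so that $\max G<1$.

For $|c|\le1$, let $\Gamma_c$ be the arc $\theta=\arcsin(cG(r))$, $r_1\le r\le r_2$. These arcs join $(r_1,0)$ to $(r_2,0)$ and are otherwise disjoint. They are level curves of $h=\sin\theta/G(r)$, and (5) gives
$$
\nabla v\cdot\nabla h=-\frac{\sin\theta\cos\theta}{G}\Bigl(R'\,\frac{G'}{G}+\frac R{r^2}\Bigr)=0 .
$$
Hence $\partial_\nu v=0$ on every $\Gamma_c$.

The arc $\Gamma_0$ is a horizontal segment. For $c\ne0$ we have $dr/d\theta\to0$ at both endpoints. So $\Gamma_c$ is a $C^1$ arc that leaves both endpoints vertically, upwards if $c>0$ and downwards if $c<0$. Consequently:

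- $\Gamma_{-1}\cup\Gamma_1$ bounds a $C^1$ domain;
- $\Gamma_0\cup\Gamma_1$ bounds a domain with two right angles;
- $\Gamma_{1/2}\cup\Gamma_1$ bounds a domain with two cusps. ∎

## 5. Invisible anisotropic media and their boundary structure

Let $\Omega\subset\mathbb R^d$ be a bounded domain equal to the interior of its closure. Every bounded Lipschitz domain qualifies. Let $s\in\{1,2,\dots,\infty,\omega\}$, where $C^\omega$ means real analytic. As in [2], a map is $C^s$ on $\overline\Omega$ if it has a $C^s$ extension to a neighbourhood.

Let $\Psi:\overline\Omega\to\overline\Omega$ be a $C^s$ diffeomorphism that fixes $\partial\Omega$ pointwise, and set
$$
A=\frac{D\Psi\,D\Psi^{T}}{|\det D\Psi|}\circ\Psi^{-1},\qquad q=\frac1{|\det D\Psi|}\circ\Psi^{-1}.
$$
For example, take $\Psi(X)=X+\varepsilon\eta(X)e_1$ with $0\neq\eta\in C_c^\infty(\Omega)$ and small $\varepsilon>0$. Then $A$ is anisotropic, because $(D\Psi\,D\Psi^T)_{12}=\varepsilon\,\partial_2\eta\not\equiv0$.

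**Theorem 4.** *(a) This inclusion scatters no incident field at any frequency.*

*(b) Let $X_0\in\partial\Omega$, and suppose $\partial\Omega$ is not a $C^s$ hypersurface in any neighbourhood of $X_0$. Then $D\Psi(X_0)=I$. In particular $A(X_0)=I$ and $q(X_0)=1$.*

*Proof.* **(a)** This is the classical change of variables [7]. Put $u=v\circ\Psi^{-1}$. The functions $u-v$ and $\varphi\circ\Psi-\varphi$ lie in $H^1(\Omega)\cap C(\overline\Omega)$ and vanish on $\partial\Omega$. Hence they lie in $H^1_0(\Omega)$. Changing variables, and then using that $B(v,\cdot)$ vanishes on $H_0^1(\Omega)$, we get
$$
B_{A,q}(u,\varphi)=B(v,\varphi\circ\Psi)=B(v,\varphi).
$$

**(b)** Suppose $D\Psi(X_0)\ne I$. Then some component $f$ of the extended map $\Psi-\mathrm{id}$ has $\nabla f(X_0)\ne0$. Also $f=0$ on $\partial\Omega$. By the inverse function theorem, $f$ is one coordinate of a $C^s$ chart that maps a neighbourhood $U$ of $X_0$ onto a cube centred at $0$.

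The two halves $U\cap\{f>0\}$ and $U\cap\{f<0\}$ are connected and miss $\partial\Omega$. So each lies in $\Omega$ or in $\mathbb R^d\setminus\overline\Omega$. Both of these open sets meet $U$, because $\Omega$ is the interior of its closure. The union of the halves is dense in $U$, so one half lies in each set.

Therefore $\partial\Omega\cap U=\{f=0\}\cap U$. This is a $C^s$ hypersurface, a contradiction. ∎

**Comparison.** Proposition 3.6 and Remark 3.7 of [1] assume that $\Omega$ is $C^{1,\gamma}$ and that $\Psi$ is $C^{m+2}$, $C^\infty$ or analytic. They conclude that $D\Psi\,\nu=\nu$ and $A\nu=\nu$ at points near which $\partial\Omega$ is not $C^{m,\gamma}$, $C^\infty$ or analytic, respectively. That proof invokes [2, Theorem 2.1], which rests on a hodograph transform and nonlinear elliptic regularity. Theorem 4(b) with $s=m+2,\infty,\omega$ contains all three statements, and its proof uses no differential equation.

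The identity $D\Psi=I$ at corners of piecewise smooth domains was noted in [2, 3]. Garde and Vogelius [8] recently derived local regularity of $\partial\Omega$ from regularity and non-degeneracy of the push-forward $A$ itself. I have not compared their proof with the one above, and I claim no priority for Theorem 4.
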